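# DOUBLE SCATTERING AND THE SIGN OF THE TENSOR ANALYZING POWER IN FRAGMENTATION OF DEUTERONS TO PIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tensor analyzing power $A_{YY}$ of cumulative pions is derived beyond the impulse approximation (IA). In an expansion in the inverse size of the deuteron, the leading term is on-shell double scattering wherever kinematics allows it. For spin-independent elementary amplitudes it gives $A_{YY}=-\frac\tau2(1-3\langle n_Y^2\rangle)$, where $\tau>0$ is a ratio of radial moments and $\mathbf n$ is the direction of the intermediate hadron. At 9 GeV/c this is negative, as in the data, for a narrow intermediate baryon of any mass, at every pion angle and all $x_C\ge1.2$. The pion channel is confined to a window whose edge moves from $x_C=1.23$ at zero angle to $1.82$ at 178 mrad. At that edge one combination of tensor analyzing powers is independent of the elementary amplitudes, including their spin dependence. The weight of the mechanism for the physical deuteron is only estimated.

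## 1 Introduction

The SPHERE group at JINR has measured the fragmentation of tensor polarized deuterons into pions in the cumulative region, which is closed to free nucleon-nucleon collisions. At zero angle $T_{20}=-\sqrt2A_{YY}$ is positive and below 0.2 [1,2]. At 135 and 178 mrad, where the data extend to $x_C=1.75$, $A_{YY}$ depends on the angle [3]. It is negative and reaches about $-0.4$ [4] (this figure is quoted from memory and serves only for orientation).

Illarionov, Litvinenko and Lykasov [3] calculated $A_{YY}$ in the relativistic IA with several deuteron wave functions (DWF). None described the data, and the calculated angle dependence was weak. They asked whether an additional mechanism or non-nucleon degrees of freedom were responsible. The calculations known to us [2,5] take the second route: they work at zero angle and fit a non-nucleon component of the DWF. Rescattering was omitted there as being suppressed at zero angle [2,6].

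Double scattering as a source of cumulative pions goes back to Kondratyuk and Kopeliovich [7]. Its boundaries, its near coplanarity and the role of resonances, first noted by Braun and Vechernin, are reviewed in [8] for unpolarized spectra. It is also known that double scattering measures $\langle r^{-2}\rangle$ and is sensitive to the spatial alignment of the deuteron [9,10]. We have not found these ideas combined for cumulative pions. Combining them, we obtain

(I) the leading term of the tensor analyzing power, Eqs. (4) and (8);

(II) bounds that fix its sign without knowledge of the elementary spectra, Eqs. (10), (12) and (19);

(III) a relation between measurable quantities that tests the mechanism, Eq. (17).

## 2 Relativistic double scattering

We work in the deuteron rest frame and neglect the binding energy. The proton has four-momentum $p=(E,|\mathbf p|\hat{\mathbf z})$ and kinetic energy $T_p=E-m$. The pion has mass $\mu$, four-momentum $k=(\omega,\mathbf k)$ and polar angle $\theta$. The $X$ axis is along $\mathbf k_\perp$, and $Y$ is normal to the reaction plane. The cumulative number of [3] is

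$$x_C=\frac{(pk)-\mu^2/2}{m\nu},\qquad \nu=T_p-\omega. \tag{1}$$

Let $e_i\Sigma_{ij}e_j$ be the invariant pion spectrum for a deuteron with zero spin projection on the real unit vector $\mathbf e$. In the standard normalization

$$A_{ij}=\delta_{ij}-3\Sigma_{ij}/\mathrm{Tr}\,\Sigma .$$

In this Cartesian spin basis the DWF at $\mathbf r=r\mathbf n$ is $\Psi/(\sqrt{4\pi}\,r)$, with

$$\Psi_{ij}=\Big(u+\frac{w}{\sqrt2}\Big)(\delta_{ij}-n_in_j)+(u-\sqrt2w)\,n_in_j. \tag{2}$$

To order the mechanisms, we dilate the deuteron at fixed elementary amplitudes:

$$\psi_\lambda(\mathbf q)=\lambda^{-3/2}\psi(\mathbf q/\lambda),\qquad\lambda\to0.$$

The negative-energy $P$ waves, being of relative order $q/m$, drop out in this limit. We write $\|\cdot\|^2$ for the squared modulus integrated over all unobserved final states, and make three assumptions.

(a) The DWF is continuous, and $|\psi(\mathbf q)|\le C(1+q)^{-\gamma}$ with $\gamma>3$. A sum of Yukawa terms with $u(0)=0$ has $\gamma\ge4$.

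(b) The amplitude of $pNN\to\pi X$ consists of the IA term, one-particle poles with smooth residues for $q<q_0$, and a remainder $B$. Here $q_0$ is small and fixed, and

$$\Big\|\int d^3q\,\phi(\mathbf q)B(\mathbf q)\Big\|\le C\Big[\int d^3q\,|\phi|+\sup_{q>q_0}q^\gamma|\phi|\Big]. \tag{3}$$

This allows for smooth two-body terms and logarithmic singularities, and requires the loops to converge at large $q$.

(c) The poles are generic. The exchanged hadron is not at rest, and the pole surfaces in the final phase space are regular and mutually distinct.

A pole describes the sequence $pN\to h+R_1$, $hN\to\pi+R_2$. The hadron $h$ is stable or is treated in the zero-width limit. Its mass is $\mu_h$, its four-momentum for nucleons at rest is $K=(\varepsilon,\mathbf K)$, and $\mathbf n=\mathbf K/|\mathbf K|$. For $x_C>1$ the detected pion cannot come from the first step on a nucleon at rest, so there are no other poles in the physical region.

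Under these assumptions, for $x_C>1$,

$$\Sigma_{ij}=\frac{\lambda^2}{2\pi}\sum_h\int\frac{d^3K}{\varepsilon}\int_0^\infty\frac{dr}{r^2}\,\big[\Psi\,(\mathrm{Re}\,\mathcal M_h)\,\Psi\big]_{ij}+o(\lambda^2). \tag{4}$$

Here $\mathcal M_h\ge0$ is the squared product of the two on-shell amplitudes, summed over unobserved states and taken as a matrix in the triplet spin space. For spin-independent amplitudes it is the unit matrix times the product of invariant spectra $W_h=\rho_{pN}^h\rho_{hN}^\pi$, with the appropriate isospin sum.

**Derivation of Eq. (4).** For $x_C>1$ the IA requires $q\ge q_{\min}>0$, so its amplitude is $O(\lambda^{\gamma-3/2})$. By (3) the remainder is $O(\lambda^{3/2})$. In the spectrum these terms are $O(\lambda^5)$, for $\gamma=4$, and $O(\lambda^3)$.

Near a pole, use $z=K^2-\mu_h^2$ and further variables $y$ as coordinates, with phase-space measure $J(z,y)\,dz\,dy$. The propagator is singular at

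$$z=\zeta(y,\mathbf q)=2\mathbf K\cdot\mathbf q+O(q^2).$$

Evaluating its residue $F$ at the pole changes the integrand by a bounded function, which belongs to $B$. The pole term is therefore

$$\int\frac{H(t,y)\,dt}{z-t+i0},\qquad H=\int_{q<q_0}\frac{d^3q}{(2\pi)^3}\,F\,\psi_\lambda\,\delta(t-\zeta). \tag{5}$$

Rescale $t=\lambda t'$ and $\mathbf q=\lambda\mathbf q'$. Then $\lambda^{-1/2}H$ converges pointwise to the same integral with $\psi$, with $F$ taken at $\mathbf q=0$, and with $\zeta=2\mathbf K\cdot\mathbf q'$. Since $\mathbf K\ne0$, the level sets of $\zeta$ are nearly flat, and (a) gives

$$\lambda^{-1/2}|H|\le C(1+|t'|)^{2-\gamma}.$$

The convergence thus holds in $L^2(dt')$. The Cauchy transform in (5) is bounded on $L^2$, so the amplitude divided by $\lambda^{1/2}$ converges in $L^2$ as a function of $z/\lambda$. Its square is of order $\lambda^2$ after integration, and concentrates at $z=0$, where $J\to J(0,y)$.

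The limiting integral is evaluated with $(x+i0)^{-1}=-i\int_0^\infty e^{itx}dt$:

$$\mathcal I=\int\frac{d^3q}{(2\pi)^3}\frac{\psi(\mathbf q)}{z-2\mathbf K\cdot\mathbf q+i0}=\frac{-i}{2|\mathbf K|}\int_0^\infty dr\,e^{i\Delta r}\frac{\Psi(r,\mathbf n)}{\sqrt{4\pi}\,r},\qquad\Delta=\frac{z}{2|\mathbf K|}. \tag{6}$$

By Parseval's identity,

$$\int dz\,\mathcal I^\dagger\mathcal M\,\mathcal I=\frac1{4|\mathbf K|}\int_0^\infty\frac{dr}{r^2}\,\Psi\mathcal M\Psi .$$

It remains to fix the normalization. With two identical nucleons, the amplitude is $\sqrt{2/m}\,M_2M_1\mathcal I$, where $M_{1,2}$ are the amplitudes of the two steps. The phase space is $d^4K\,d\Phi_1d\Phi_2/(2\pi)^4$. The flux factors are $8m|\mathbf p|$ for the deuteron, and $4m|\mathbf p|$ and $4m|\mathbf K|$ for the two steps. Each invariant spectrum carries a factor $1/16\pi^3$. Together these give $\pi^{-1}d^4K\,\delta(z)=d^3K/2\pi\varepsilon$, as in (4).

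Different poles concentrate on different surfaces, so their interference is $o(\lambda^2)$ by the Schwarz inequality. The interference with the IA and with $B$ is $O(\lambda^{5/2})$. This proves (4).

**The analyzing power.** Define

$$\tau=\frac{\int_0^\infty(2\sqrt2\,uw-w^2)\,r^{-2}dr}{\int_0^\infty(u^2+w^2)\,r^{-2}dr}. \tag{7}$$

It does not depend on $\lambda$, and it is positive for any DWF with $0<w<2\sqrt2u$. The squares of the transverse and longitudinal functions in (2), integrated with $r^{-2}$, are

$$I_T=\langle r^{-2}\rangle(1+\tau/2),\qquad I_L=\langle r^{-2}\rangle(1-\tau).$$

For spin-independent amplitudes, whenever some channel is open, Eq. (4) gives

$$A_{ij}=\frac\tau2\,\langle3n_in_j-\delta_{ij}\rangle,\qquad A_{YY}=-\frac\tau2\big(1-3\langle n_Y^2\rangle\big). \tag{8}$$

The average is taken with the positive weights $W_h$.

In the IA the corresponding factor is $+\frac12(2\sqrt2UW+W^2)(1-3\hat q_Y^2)/(U^2+W^2)$, with momentum-space waves $U,W$ [3]. The $S$–$D$ interference has the opposite sign in (8) because double scattering samples the deuteron in coordinate space, and the Fourier transform multiplies the $D$ wave by $i^2$.

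Suppose kinematics confines $\mathbf n$ to $|n_Y|\le s$. Then, whatever the elementary spectra,

$$-\frac\tau2\le A_{YY}\le-\frac\tau2(1-3s^2). \tag{9}$$

If the weight does not grow with $|n_Y|$ at fixed azimuth about $Y$, then $\langle n_Y^2\rangle\le s^2/3$, because $d\Omega=dn_Y\,d\varphi$. The upper bound then improves to $-\frac\tau2(1-s^2)$. We next determine $s$.

**An intermediate hadron of any mass.** The unobserved system has momentum $\mathbf Q=\mathbf p-\mathbf k$ and mass $M_X$. From (1),

$$\mathbf Q^2=\nu^2+2m(1+x_C)\nu,\qquad M_X^2=9m^2+2m(2-x_C)\nu.$$

By baryon number conservation, the least masses $(m_1,m_2)$ of $R_1$ and $R_2$ are $(m,2m)$ if $h$ is a baryon, and $(2m,m)$ if it is a meson. Energy conservation requires

$$\sqrt{m_1^2+(\mathbf p-\mathbf K)^2}+\sqrt{m_2^2+(\mathbf K-\mathbf k)^2}\le E+2m-\omega .$$

This condition does not contain $\mu_h$. It describes the solid momentum ellipsoid of a two-body decay. Its centre $\mathbf C$ and transverse semi-axis $p_*$ are given by

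$$\mathbf C=\mathbf p-\xi\mathbf Q,\qquad \xi=\frac{M_X^2+m_1^2-m_2^2}{2M_X^2},\qquad p_*^2=\frac{(M_X^2-9m^2)(M_X^2-m^2)}{4M_X^2}.$$

Its long semi-axis is $\ell=p_*\sqrt{1+\mathbf Q^2/M_X^2}$, directed along $\mathbf Q$.

A point with $|K_Y|=p_*\sin\eta$ has an in-plane component of length at least $|\mathbf C|-\ell\cos\eta$. For $|\mathbf C|>\ell$, the maximum of $p_*\sin\eta/(|\mathbf C|-\ell\cos\eta)$ is $p_*/\sqrt{\mathbf C^2-\ell^2}$. Hence

$$n_Y^2\le s^2=\frac{p_*^2}{\mathbf C^2-p_*^2\mathbf Q^2/M_X^2}. \tag{10}$$

This holds for all $\mu_h$ and for the physical pion mass. It tends to zero as $x_C\to2$.

**An intermediate pion or nucleon.** Here the constraints can be solved. We use the kinematics of [8] and neglect $\mu^2/\omega^2$. Put

$$\beta=|\mathbf p|/T_p,\qquad\mathbf b=\beta\hat{\mathbf z}+\hat{\mathbf k},\qquad d^2=1+\beta^2-2\beta\cos\theta .$$

Equation (1) becomes

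$$\frac m\omega=\frac{d^2}{2x_C}+\frac{\beta^2-1}2 . \tag{11}$$

For $h=\pi$ the first step requires $m/\varepsilon\ge\beta^2-\beta n_Z$. The second, elastic or not, requires $m/\varepsilon\le m/\omega-1+\mathbf n\cdot\hat{\mathbf k}$. These are compatible exactly when $\mathbf n$ lies in a spherical cap around $\mathbf b$, of half-angle $\chi$:

$$\cos\chi=\frac{3+\beta^2-d^2/x_C}{2|\mathbf b|},\qquad s=\sin\chi\quad(\chi<\pi/2). \tag{12}$$

The channel is open up to

$$x_\pi=\frac{d^2}{3+\beta^2-2|\mathbf b|}, \tag{13}$$

where the cap shrinks to the in-plane direction $\mathbf b$.

For $h=N$, let $\beta_K=|\mathbf K|/(\varepsilon-m)$. The two steps require $\beta_K\ge\beta/n_Z>0$ and $m/\omega\ge\beta_K^2-\beta_K\,\mathbf n\cdot\hat{\mathbf k}$. The last expression grows with $\beta_K$. With $\mathbf t=\mathbf n_\perp/n_Z$ we get

$$\frac m\omega\ge\beta^2(1+\mathbf t^2)-\beta\cos\theta-\beta t_X\sin\theta\ge\beta^2-\beta\cos\theta-\tfrac14\sin^2\theta.$$

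This channel therefore closes at

$$x_N=\frac{d^2}{d^2-\frac12\sin^2\theta}. \tag{14}$$

**Spin-dependent amplitudes.** In the Cartesian triplet basis,

$$\langle i|\sigma_{1a}|j\rangle=-i\epsilon_{aij},\qquad\langle i|\sigma_{1a}\sigma_{2b}|j\rangle=\delta_{ab}\delta_{ij}-\delta_{ia}\delta_{jb}-\delta_{ib}\delta_{ja}.$$

Single-spin terms thus drop out of $\mathrm{Re}\,\mathcal M_h$, and only correlations of the two nucleon spins remain.

Let the eigenvalues of $\mathrm{Re}\,\mathcal M_h$ lie between $(1-\epsilon)W_h$ and $(1+\epsilon)W_h$, and let $A_0<0$ be the value (8) for these weights. Each diagonal element of $\Sigma$ changes by a factor between $1-\epsilon$ and $1+\epsilon$. Now $A_{YY}<0$ means $2\Sigma_{YY}>\Sigma_{XX}+\Sigma_{ZZ}$. This follows from $(1-\epsilon)(1+|A_0|)>(1+\epsilon)(1-|A_0|/2)$, so the sign survives if

$$\epsilon<\frac{3|A_0|}{4+|A_0|}. \tag{15}$$

For $h=\pi$ the spin dependence can be kept exactly. By parity, each step, summed over unobserved particles, involves the nucleon spin only along the normal to its own plane. These normals are $\mathbf y_1\parallel\mathbf p\times\mathbf K$ and $\mathbf y_2\parallel\mathbf K\times\mathbf k$. Apart from single-spin terms,

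$$\mathcal M_\pi=W\big[1+c\,(\boldsymbol\sigma_1\cdot\mathbf y_1)(\boldsymbol\sigma_2\cdot\mathbf y_2)\big].$$

The isospin sum preserves this form. Both normals are perpendicular to $\mathbf n$, so the radial integral in (4) equals

$$W\Big\{(1+c\,\mathbf y_1\cdot\mathbf y_2)\big[I_T\delta_{ij}-(I_T-I_L)n_in_j\big]-cI_T(y_{1i}y_{2j}+y_{2i}y_{1j})\Big\}.$$

Let $x_C\to x_\pi$ at $0<\theta<\pi$. Then $\mathbf n\to\hat{\mathbf b}$, and both normals tend to the $Y$ axis. The eigenvalues of $\Sigma$ become proportional to $(1+c)I_L$ along $\mathbf b$, $(1+c)I_T$ across it in the plane, and $(1-c)I_T$ along $Y$. Therefore

$$A_{YY}=\frac{-3\tau+(8+\tau)c}{6+2(1-\tau)c}. \tag{16}$$

This vanishes at $c=3\tau/(8+\tau)$, so the bound (15) is sharp.

The factor $1+c$ cancels from the ratio of the two in-plane eigenvalues. If $\theta_b$ is the polar angle of $\mathbf b$, then for $c\neq-1$

$$\boxed{\ \frac{A_{ZZ}-A_{XX}+2iA_{XZ}}{2+A_{YY}}=\frac{I_T-I_L}{I_T+I_L}\,e^{2i\theta_b}=\frac{3\tau}{4-\tau}\,e^{2i\theta_b}\ } \tag{17}$$

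for the pion channel at its edge. No elementary amplitude enters this relation.

## 3 Results and discussion

For a deuteron momentum of 9 GeV/c we have $|\mathbf p|=4.502$ GeV/c, $E=4.599$ GeV and $\beta=1.230$. The laboratory angle $\theta_\pi$ is related to $\theta$ by $\cot(\theta/2)=9.70\tan(\theta_\pi/2)$. Both tables below follow by substitution in the formulas above, with $\mu=0$.

The first gives the windows (13) and (14). It also gives the value $x_-$ above which (12) yields $s^2<1/3$, and so guarantees a negative $A_{YY}$ in (9).

| $\theta_\pi$ (mrad) | $\theta$ | $x_N$ | $x_-$ | $x_\pi$ | $\theta_b$ |
|---|---|---|---|---|---|
| 0 | 180° | 1 | 1.20 | 1.23 | 0° |
| 135 | 113.5° | 1.14 | 1.40 | 1.71 | 48° |
| 178 | 98.2° | 1.21 | 1.36 | 1.82 | 42° |
| 300 | 68.6° | 1.37 | 1.08 | 1.97 | 30° |

At zero angle the pion channel closes early, in agreement with [6]. At 178 mrad it is open over the whole measured range. The argument for neglecting rescattering at zero angle thus does not carry over to the angles studied in [3].

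The second table gives the bounds $s^2$. A dash means that (10) imposes no restriction.

| $\theta_\pi$ (mrad) | $x_C$ | any baryon, Eq. (10) | any meson, Eq. (10) | pion, Eq. (12) |
|---|---|---|---|---|
| 0 | 1.2 | 0.26 | – | 0.36 |
| 0 | 1.5 | 0.13 | – | closed |
| 0 | 1.7 | 0.07 | 0.65 | closed |
| 135 | 1.2 | 0.22 | – | 0.58 |
| 135 | 1.5 | 0.11 | 0.58 | 0.22 |
| 135 | 1.7 | 0.06 | 0.28 | 0.01 |
| 178 | 1.2 | 0.19 | 0.82 | 0.48 |
| 178 | 1.5 | 0.10 | 0.39 | 0.22 |
| 178 | 1.7 | 0.05 | 0.19 | 0.07 |

At $x_C=1.7$ and both nonzero angles, every meson and baryon channel has $s^2<1/3$. Their sum then has a negative $A_{YY}$ for any relative weights.

For baryons the bound can be made uniform, with the pion mass retained. At fixed $x_C$, both $M_X$ and $|\mathbf Q|$ grow with $\nu$, which is largest for backward emission. For backward emission and $1.2\le x_C\le2$, Eq. (1) gives $\omega\ge0.403$ GeV and $|\mathbf k|\le0.63$ GeV/c. Since $p_*$, $p_*/M_X$ and $\xi$ grow with $M_X$, we have at all angles, in GeV units,

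$$M_X^2\le12.82,\quad|\mathbf Q|\le5.13,\quad p_*^2\le1.14,\quad p_*^2/M_X^2\le0.089,\quad\xi\le0.397. \tag{18}$$

Hence $|\mathbf C|\ge|\mathbf p|-\xi|\mathbf Q|\ge2.465$, and (10) gives

$$s^2\le\frac{1.14}{6.07-2.35}<0.31<\frac13. \tag{19}$$

With spin-independent amplitudes, **every narrow baryon channel gives $A_{YY}<0$ for all $x_C\ge1.2$ and all pion angles.** At zero angle this means $T_{20}>0$, the observed sign that the nucleon IA fails to reproduce [2].

The size of the effect is set by $\tau$. It is the average of $(2\sqrt2t-t^2)/(1+t^2)$, with $t=w/u$, taken with the weight $(u^2+w^2)/r^2$. Realistic DWFs have $t\approx0.2$–$0.4$ at the distances that dominate this weight. We have not evaluated (7) for a particular potential, but this range gives the following values.

| $w/u$ | $\tau$ | $-\tau/2$ | $3\tau/(4-\tau)$ | $3\tau/(8+\tau)$ |
|---|---|---|---|---|
| 0.2 | 0.51 | −0.25 | 0.43 | 0.18 |
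| 0.3 | 0.70 | −0.35 | 0.63 | 0.24 |
| 0.4 | 0.84 | −0.42 | 0.79 | 0.28 |

For $\tau=0.7$ at 178 mrad and $x_C=1.7$, the pion and baryon channels together give

$$-0.35\le A_{YY}\le-0.27 .$$

Admitting all heavier mesons weakens the upper bound to about $-0.15$. The sign and scale are those of the data, and nothing has been fitted.

The physical deuteron has $\lambda=1$, so the power counting alone does not show that (4) dominates there. For an order-of-magnitude comparison, take the elastic pion channel, for which

$$\rho_{\pi N}^\pi=\frac{2m|\mathbf K|}{\pi}\frac{d\sigma}{dt}\,\delta(R_2^2-m^2).$$

Written as an integral over the recoil momentum $\mathbf q=\mathbf K-\mathbf k$, its spectrum has the form $2\int d^3q\,n(\mathbf q)\rho_{pN}^\pi$ of the IA. The momentum density $n$, normalized to one, is replaced by

$$n_{\rm eff}=\frac{m}{E_q}\frac{\langle r^{-2}\rangle}{4\pi^2}\frac{d\sigma}{dt}\,\delta(\Delta). \tag{20}$$

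Take $\langle r^{-2}\rangle=0.29\ \mathrm{fm}^{-2}$ [11] and a typical large-angle $d\sigma/dt\sim2\ \mathrm{mb/GeV^2}$. Averaging over an interval of 0.5 GeV/c in $\Delta$ gives $n_{\rm eff}\sim2\times10^{-3}\ (\mathrm{GeV}/c)^{-3}$. This is of the order of the deuteron density at $q\approx0.7$–$0.8$ GeV/c, while the IA at $x_C=1.7$ needs $q\ge0.61$ GeV/c [3]. The estimate indicates that the two mechanisms are comparable.

A negative, angle-dependent $A_{YY}$ thus arises from a two-nucleon deuteron at leading order in its inverse size. These features of the data are not by themselves evidence of non-nucleon degrees of freedom.

## 4 Questions

The results above concern the leading term and are not a fit to the data. Three questions remain.

1. What fraction of the measured yield is double scattering?

   • To reach $A_{YY}\approx-0.4$ it would have to dominate. Deciding this requires measured amplitudes, the Fermi corrections to (6) and the interference with the IA, which we have not calculated.

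2. How much do broad resonances change the result?

   • A width $\Gamma$ inserts the factor $\exp(-r\mu_h\Gamma/|\mathbf K|)$ in the integrals (7) for that pole, which leaves $\tau$ positive. The interference of overlapping resonances with each other and with the background is outside our derivation.

3. Can the mechanism be identified directly?

   • A measurement of $A_{XZ}$ would do so. At 178 mrad, with $\tau=0.7$ and $c=0$, Eq. (17) gives $A_{XZ}\approx+0.5$ for the pion channel at its edge. A source axially symmetric about $\mathbf Q$ gives $A_{XZ}=-3A_{YY}\hat Q_X\hat Q_Z\approx0.5A_{YY}$ instead, which is negative. Both signs refer to $Z$ along the proton momentum in the deuteron rest frame.

## References

[1] S.V. Afanasiev et al., Phys. Lett. B445 (1998) 14.

[2] A.Yu. Illarionov, A.G. Litvinenko, G.I. Lykasov, Eur. Phys. J. A14 (2002) 247; hep-ph/0007358.

[3] A.Yu. Illarionov, A.G. Litvinenko, G.I. Lykasov, hep-ph/0012290.

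[4] S.V. Afanasiev et al., Nucl. Phys. A721 (2003) 645.

[5] A.Yu. Illarionov et al., hep-ph/0112215; hep-ph/0209355.

[6] N.S. Amelin, G.I. Lykasov, Sov. J. Nucl. Phys. 33 (1981) 100, as quoted in [2].

[7] L.A. Kondratyuk, V.B. Kopeliovich, Pis'ma Zh. Eksp. Teor. Fiz. 21 (1975) 88.

[8] V.B. Kopeliovich, G.K. Matushko, I.K. Potashnikova, arXiv:1403.1992.

[9] R.J. Glauber, Phys. Rev. 100 (1955) 242; V. Franco, R.J. Glauber, Phys. Rev. Lett. 22 (1969) 370.

[10] A. Bianconi et al., nucl-th/9501017; K. Bora, R.L. Jaffe, hep-ph/9711323.

[11] M. Pavón Valderrama, E. Ruiz Arriola, nucl-th/0605078, Table I.
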